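\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\clP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}

\title{Protecting Connectivity Is Easy Against Two Edge Failures\\ and Hard Against Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In $(p,q)$-Steiner-Connectivity Preservation, we must protect a cheapest set of edges so that given terminal pairs stay $p$-edge-connected whenever at most $q$ unprotected edges fail. Hommelsheim, Liu, Megow and Zhang solved the problem in polynomial time for $q=1$, for $(p,q)=(1,2)$, and for $(p,q)=(2,2)$ when all vertex pairs are terminal pairs. We determine its complexity for all $p$ and $q$. For $q=2$, we give a polynomial-time exact algorithm for arbitrary terminal pairs, even if $p$ is part of the input and differs from pair to pair. For every fixed $p\ge 1$ and $q\ge 3$, we show that the problem is $\APX$-hard, already with unit costs and all vertex pairs as terminal pairs. If $p$ is part of the input, the threshold is the same for a single terminal pair, and the known $q$-approximation for constant $q$ cannot be improved below $q-1$ under the Unique Games Conjecture. Our algorithm rests on an exact solution of a packing problem for uncrossable set families.
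\end{abstract}

\section{Introduction}
\label{sec:intro}

An operator who wants a network to survive failures often cannot build new links, but can reinforce existing ones. Since reinforcement is expensive, one would like to use it only where the network has too little redundancy of its own. This question was studied by Bienstock and Diaz~\cite{BD93} and, from a practical point of view, by Abbas et al.~\cite{ALVK17}.

Hommelsheim, Liu, Megow and Zhang~\cite{HLMZ25} formalized it as \emph{$(p,q)$-Steiner-Connectivity Preservation ($(p,q)$-SCP)}. An instance consists of an undirected multigraph $G=(V,E)$, nonnegative edge costs $c$, and terminal pairs $(s_i,t_i)$. A set $X\subseteq E$ of \emph{protected} edges is feasible if, for every $F\subseteq E\setminus X$ with $|F|\le q$, each terminal pair is joined by $p$ edge-disjoint paths in $(V,E\setminus F)$. We seek a feasible set of minimum cost. The case of one terminal pair is \emph{$(p,q)$-$s$-$t$-Connectivity Preservation ($(p,q)$-stCP)}. The case in which all vertex pairs are terminal pairs is \emph{$(p,q)$-Global-Connectivity Preservation ($(p,q)$-GCP)}.

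The main theorem of~\cite{HLMZ25} gives polynomial-time exact algorithms for $(p,1)$-SCP, $(1,2)$-SCP and $(2,2)$-GCP. The last two algorithms decompose the graph along cuts with at most two edges. They do not cover $(2,2)$-SCP, or $(p,2)$-GCP on general graphs for any $p\ge3$. The same paper asks whether $(1,q)$-GCP is solvable in polynomial time for constant $q\ge 3$.

\subsection{Our Contribution}

We settle the complexity of the Steiner and global problems for all values of $p$ and $q$. Our main result is that two failures can always be handled exactly.

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial-time exact algorithm for $(p,2)$-Steiner-Connectivity Preservation, where $p$ is part of the input. This holds even if each terminal pair $(s_i,t_i)$ has its own connectivity requirement $p_i$.
\end{theorem}

For $q=2$, the unprotected edges have to form an independent set in a conflict graph, in which two edges are adjacent if their joint failure violates a requirement. The cuts that cause these conflicts may cross, and there may be exponentially many of them. We do not try to represent them. Instead, we extract one uncrossing property and show that it suffices for a dynamic program. Each step of the program separates the edges into \emph{top} and \emph{low} edges and solves the problem on the low edges recursively. Choosing the top edges then reduces to finding a maximum-weight independent set in a claw-free graph.

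With three or more failures, the problem is hard for every value of $p$.

\begin{theorem}
\label{thm:global-hard}
For all fixed $p\ge1$ and $q\ge3$, $(p,q)$-Global-Connectivity Preservation is $\APX$-hard, even with unit costs.
\end{theorem}

For a single terminal pair, standard tools give a polynomial-time algorithm when both $p$ and $q$ are fixed (Remark~\ref{rem:st-fixed}). When $p$ is part of the input, hardness again starts at $q=3$.

\begin{theorem}
\label{thm:st-hard}
Fix $q\ge 3$. A polynomial-time $\beta$-approximation for $(p,q)$-$s$-$t$-Connectivity Preservation, with $p$ part of the input, yields a polynomial-time $\beta$-approximation for weighted Vertex Cover in $(q-1)$-uniform hypergraphs.
\end{theorem}

Under the Unique Games Conjecture, Vertex Cover in $k$-uniform hypergraphs has no $(k-\varepsilon)$-approximation for any $k\ge2$ and $\varepsilon>0$, unless $\clP=\NP$~\cite{KR08}. Recent preprints remove the conjecture for $k\ge4$~\cite{KM26} and for $k=2$~\cite{OAI26}. By Theorem~\ref{thm:st-hard}, the $q$-approximation for constant $q$ from~\cite{HLMZ25} is then optimal up to an additive one. Together with the algorithm for $q=1$ from~\cite{HLMZ25}, our theorems give the following classification.

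\begin{corollary}[summarized]
Assume $\clP\neq\NP$. For fixed $p,q\ge1$, each of $(p,q)$-SCP and $(p,q)$-GCP is solvable in polynomial time if and only if $q\le2$. For fixed $q$ and with $p$ part of the input, the same holds for each of $(p,q)$-SCP, $(p,q)$-GCP and $(p,q)$-stCP.
\end{corollary}

\subsection{Related Work}

The work closest to Theorem~\ref{thm:main} is the algorithm for $(2,2)$-GCP in~\cite{HLMZ25}, which extends to even $p$ if the graph is $(p+1)$-edge-connected. It represents the minimum cuts by a tree and packs edge-disjoint paths in this tree by dynamic programming and matching; the unweighted path problem appears in~\cite{GVY97}. Our recursion generalizes this scheme. The idea of reweighting an element by the loss it causes in a subproblem is also found in Tarjan's decomposition by clique separators~\cite{Tar85}.

Covering an uncrossable family by edges is a classical task in network design~\cite{WGMV95}, and we use the standard uncrossing inequalities from this area~\cite{Jain01}. Explicit representations are known for minimum $s$-$t$-cuts~\cite{PQ80} and for the minimum cuts of one terminal set~\cite{DV94}. There are also structures for cuts that exceed the minimum by one, in the global~\cite{DN95}, $s$-$t$~\cite{BBP22} and Steiner~\cite{Bha25} settings. Our proofs do not use these results, although the cells in Section~\ref{sec:cells} are analogous to the nodes of the representation in~\cite{PQ80}.

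On the hardness side, Bienstock and Diaz~\cite{BD93} proved $\NP$-hardness for $p=1$, $q=8$ and one terminal set, and conjectured it for $q=3$ (see~\cite{HLMZ25}). Theorem~\ref{thm:global-hard} includes this case. We point out that the $\NP$-hardness of $(1,3)$-GCP also follows, by planar duality, from that of Triangle Edge Deletion in planar graphs~\cite{BKM09}. When $q$ is part of the input, hardness of $(p,q)$-GCP was shown in~\cite{HLMZ25}. Recently, Gima et al.~\cite{GKMO26} proved that hitting all minimum cuts of a graph is $\NP$-complete. Their reduction, like ours, pads a tree with parallel edges, but its edge-connectivity depends on the instance. For $p=1$, our construction shows that this problem is $\APX$-hard for every fixed edge-connectivity of at least three.

\section{Preliminaries: Notation, Cut Formulation, Uncrossing}
\label{sec:preliminaries}

\textbf{Graph notation.\ }
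Graphs may have parallel edges but no loops. An edge \emph{lies in} a vertex set $S$ if both of its ends are in $S$. It \emph{touches} $S$ if at least one end is in $S$, and it \emph{crosses} $S$ if exactly one end is. We write $E[S]$ for the edges lying in $S$ and $\delta(S)$ for those crossing $S$. The number of edges between disjoint sets $S$ and $T$ is $d(S,T)$. A set $S$ \emph{splits} $T$ if $T\cap S$ and $T\setminus S$ are both nonempty. Two sets \emph{overlap} if each splits the other.

A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors. Besides minimum cut computations, our algorithm uses only the following result.

\begin{theorem}[\cite{Min80,NT01}]
\label{thm:clawfree}
A maximum-weight independent set in a claw-free graph can be found in polynomial time.
\end{theorem}

\textbf{A cut formulation.\ }
We allow a requirement $p_i$ for each pair. For $S\subseteq V$, let $\rho(S)$ be the largest $p_i$ such that $S$ splits $\{s_i,t_i\}$, and let $\rho(S)=0$ if there is no such pair. The \emph{slack} of $S$ is $\sigma(S)=|\delta(S)|-\rho(S)$. Both functions are invariant under complementation. An instance has a feasible solution if and only if $\sigma\ge0$. This can be tested by minimum cut computations, and we assume it from now on.

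\begin{proposition}
\label{prop:cuts}
A set $X$ is feasible if and only if $\min\{q,|\delta(S)\setminus X|\}\le\sigma(S)$ for all $S\subseteq V$.
\end{proposition}

\begin{proof}
The left-hand side is the largest number of edges of $\delta(S)$ that can fail together. The claim follows from Menger's theorem.
\end{proof}

If all requirements equal $p$, this is the formulation of~\cite{HLMZ25}: every terminal-separating cut with at most $p+q-1$ edges, called a \emph{critical} cut, must contain at least $p$ protected edges.

\textbf{Uncrossing.\ }
The following lemma is standard (see, e.g.,~\cite{Jain01}).

\begin{lemma}
\label{lem:slack}
For all $S,T\subseteq V$, at least one of the following inequalities holds:
\begin{align}
\sigma(S)+\sigma(T)&\ge\sigma(S\cap T)+\sigma(S\cup T)+2d(S\setminus T,T\setminus S), \label{eq:sub}\\
\sigma(S)+\sigma(T)&\ge\sigma(S\setminus T)+\sigma(T\setminus S)+2d(S\cap T,V\setminus(S\cup T)). \label{eq:posi}
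\end{align}
\end{lemma}

\begin{proof}
Complementing $S$ or $T$ exchanges the two inequalities. So we may assume that $S\cap T$ minimizes $\rho$ among $S\cap T$, $S\setminus T$, $T\setminus S$ and $V\setminus(S\cup T)$. A pair split by $S$ is split by $S\cap T$ or by $S\setminus T$, and hence $\rho(S)\le\rho(S\setminus T)$. Likewise $\rho(T)\le\rho(T\setminus S)$. Since~\eqref{eq:posi} holds with equality for $|\delta(\cdot)|$ in place of $\sigma$, it holds for $\sigma$.
\end{proof}

\section{An Exact Algorithm for $q=2$}
\label{sec:exact}

In this section we prove Theorem~\ref{thm:main}. We first reduce to a packing problem. We then identify a polynomial number of subproblems, and finally show how to solve each of them from smaller ones.

\subsection{Reduction to a packing problem}

\begin{definition}
Let $H=(K,E)$ be a graph. A family $\F$ of nonempty subsets of $K$ is \emph{$H$-uncrossable} if any two overlapping sets $S,T\in\F$ satisfy at least one of the following conditions:
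\begin{itemize}
\item[(U)] $S\cap T,\,S\cup T\in\F$, and no edge joins $S\setminus T$ and $T\setminus S$;
\item[(D)] $S\setminus T,\,T\setminus S\in\F$, and no edge joins $S\cap T$ and $K\setminus(S\cup T)$.
\end{itemize}
A \emph{packing} is a set $U\subseteq E$ with $|U\cap\delta(S)|\le1$ for all $S\in\F$. An \emph{oracle} for $\F$ receives sets $A,A'\subseteq K$ with $A\ne\emptyset$. It returns a member of $\F$ that contains $A$ and is disjoint from $A'$, or reports that there is none.
\end{definition}

\begin{theorem}
\label{thm:packing}
Given a graph $H$, nonnegative edge weights $c$, and an oracle for an $H$-uncrossable family, a packing of maximum weight can be found in polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:packing}]
We maximize the cost of the set $U$ of unprotected edges. By Proposition~\ref{prop:cuts}, the constraints are that $U$ has no edge in any cut of slack $0$, and at most one edge in any cut of slack $1$.

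Partition $V$ into \emph{classes}, where two vertices are in the same class if no set of slack $0$ separates them. The first constraint says exactly that every edge of $U$ lies in a class. Any set that splits a class has slack at least $1$.

We claim that a set $S$ of slack $1$ splits at most one class. Suppose it splits two classes $K$ and $K'$. There is a set $T$ of slack $0$ that contains $K$ and is disjoint from $K'$. Then $S\cap T$ and $T\setminus S$ split $K$, while $S\cup T$ and $S\setminus T$ split $K'$. The right-hand sides of~\eqref{eq:sub} and~\eqref{eq:posi} are thus at least $2$, but the left-hand side is $1$. This proves the claim.

Hence the classes can be treated independently. Fix a class $K$ and a vertex $r\in K$, and let
\[
H=G[K],\qquad \F=\{S\cap K \mid S\subseteq V\setminus\{r\},\ \sigma(S)=1,\ S\cap K\ne\emptyset\}.
\]
The admissible choices for $U\cap E[K]$ are exactly the packings for $\F$. Suppose that two members $S\cap K$ and $T\cap K$ overlap, with $S$ and $T$ as in the definition of $\F$. Each of $S\cap T$, $S\cup T$, $S\setminus T$ and $T\setminus S$ meets $K$ and avoids $r$, so each has slack at least $1$. In the inequality given by Lemma~\ref{lem:slack}, both slacks on the right therefore equal $1$ and the last term vanishes. This gives (U) or (D), so $\F$ is $H$-uncrossable.

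Finally, we can minimize $\sigma$ over all sets that contain some prescribed vertices and avoid others. We compute one minimum cut under these constraints. For each $i$, we compute two more, forcing $s_i$ and $t_i$ to opposite sides in the two possible ways, and subtract $p_i$ from their values. We skip inconsistent constraints and take the best result. This computes the classes and implements the oracle.
\end{proof}

In the rest of the section we prove Theorem~\ref{thm:packing}, and $E$ denotes the edge set of $H$.

\subsection{Conflicts, spans and cells}
\label{sec:cells}

We call the members of $\F$ \emph{tight}. Two distinct edges \emph{conflict} if they cross a common tight set, which we call a \emph{witness}. This defines the \emph{conflict graph} $\Gamma$ with vertex set $E$, and its independent sets are the packings. Let $N[e]$ consist of $e$ and all edges that conflict with it. For $Q\subseteq E$, let $\alpha(Q)$ be the maximum weight of a packing contained in $Q$. A set $W\subseteq K$ is \emph{closed} if any two conflicting edges of $E[W]$ have a witness contained in $W$.

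For overlapping tight sets $S$ and $T$, put $(S^-,S^+)=(S\cap T,S\cup T)$ if (U) holds, and put $(S^-,S^+)=(S\setminus T,T\setminus S)$ otherwise. Both sets are tight. The following properties are immediate, the first one from the absence of the edges excluded in (U) and (D).
\begin{itemize}
\item[(X1)] Every edge that crosses $S$ crosses $S^-$ or $S^+$.
\item[(X2)] Every edge that crosses $T$ and lies in $S$ crosses $S^-$.
\item[(X3)] Every edge that crosses $T$ and does not touch $S$ crosses $S^+$.
\end{itemize}
For an edge $uv$, let $\F(u,v)$ be the family of tight sets that contain $u$ but not $v$.

\begin{lemma}
\label{lem:basic}
\begin{itemize}
\item[(i)] For each edge $uv$, the union and the intersection of two members of $\F(u,v)$ belong to $\F(u,v)$.
\item[(ii)] Let $e$ cross a tight set $S$. If $f$ lies in $S$, $g$ does not touch $S$, and $f$ and $g$ conflict, then $e$ conflicts with $f$ or with $g$.
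\item[(iii)] Every tight set is closed.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Two members of $\F(u,v)$ are nested or overlap. In the latter case, the edge $uv$ rules out~(D).

(ii) A witness $T$ for $f$ and $g$ overlaps $S$. Now $f$ crosses $S^-$, $g$ crosses $S^+$, and $e$ crosses one of the two.

(iii) Let $T\not\subseteq S$ be a witness for two edges lying in the tight set $S$. Then $T$ overlaps $S$, and $S^-\subseteq S$ is a witness by (X2).
\end{proof}

Let $e=uv$ lie in $W\subseteq K$. We write $Z_W(u,v)$ for the union of all members of $\F(u,v)$ contained in $W$. By Lemma~\ref{lem:basic}(i), this set is empty or belongs to $\F(u,v)$. The \emph{span} of $e$ in $W$ is
\[
Z_W(e)=Z_W(u,v)\cup Z_W(v,u),
\]
that is, the union of all tight subsets of $W$ that $e$ crosses.

\begin{lemma}
\label{lem:span}
Let $e=uv$ lie in $W$, and let $f\notin N[e]$ touch $Z_W(u,v)$. Then $f$ lies in $Z_W(u,v)$, and $Z_W(f)\subseteq Z_W(e)$. If $e$ does not touch $Z_W(f)$, then even $Z_W(f)\subseteq Z_W(u,v)$.
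\end{lemma}

\begin{proof}
Let $S=Z_W(u,v)$. Since $f\notin N[e]$, the edge $f$ does not cross $S$, so it lies in $S$. Let $T\subseteq W$ be a tight set crossed by $f$ with $T\not\subseteq S$. It suffices to show that $T\subseteq Z_W(e)$ and that $e$ touches $T$.

The sets $S$ and $T$ overlap. By (X2), $f$ crosses $S^-$, so $e$ does not. By (X1), $e$ crosses $S^+$. If $S^+=S\cup T$, then $S\cup T\in\F(u,v)$, contrary to the definition of $S$. Thus $S^+=T\setminus S$. So $e$ touches $T$, and $T\subseteq S\cup S^+\subseteq Z_W(e)$.
\end{proof}

Once $e$ is put into the packing, its span breaks into independent parts. For an edge $uv$, partition $Z_K(u,v)$ by grouping the vertices that belong to the same members of $\F(u,v)$. We call the parts the \emph{cells} of $(u,v)$. Over all edges and both orientations, there are at most $2|E||K|$ cells.

\begin{lemma}
\label{lem:cells}
Let $e=uv$ and let $A$ be a cell of $(u,v)$. Then $A$ is closed, and $E[A]$ is a union of connected components of $\Gamma-N[e]$.
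\end{lemma}

\begin{proof}
No member of $\F(u,v)$ splits $A$. Let $S_1$ be the smallest member of $\F(u,v)$ containing $A$. Let $S_0$ be the union of the members properly contained in $S_1$. Then $S_0$ is empty or in $\F(u,v)$, and it is disjoint from $A$. Consider $x\in S_1\setminus S_0$ and $T\in\F(u,v)$. If $x\in T$, then $T\cap S_1$ is not a proper subset of $S_1$, so $A\subseteq T$. If $A\subseteq T$, then $S_1\subseteq T$, so $x\in T$. Thus $x\in A$, and we have $A=S_1\setminus S_0$.

Take two conflicting edges in $E[A]$. By Lemma~\ref{lem:basic}(iii), they have a witness $T\subseteq S_1$. If $T\cap S_0=\emptyset$, then $T\subseteq A$. Otherwise, $T\cup S_0$ contains $u$, avoids $v$ and splits $A$, so it is not tight. Hence $T$ and $S_0$ overlap and satisfy (D), and $T\setminus S_0\subseteq A$ is a witness. So $A$ is closed.

Next, no set $T\in\F(v,u)$ splits $A$. Such a set would overlap $S_1$, and the edge $e$ rules out (U). Then $S_1\setminus T$ would be a member of $\F(u,v)$ that splits $A$. Since also $v\notin A$, we conclude that $E[A]\cap N[e]=\emptyset$.

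Finally, let $f\in E[A]$ conflict with $g\notin N[e]$. The edge $g$ crosses neither $S_0$ nor $S_1$. By Lemma~\ref{lem:basic}(ii), it lies in $S_1$, because $f$ does. By the same lemma it does not lie in $S_0$, because $f$ does not touch $S_0$. Hence $g\in E[A]$.
\end{proof}

Let $e=uv$ lie in $W$. A \emph{$W$-branch} of $e$ is a component of $\Gamma-N[e]$ that contains an edge touching $Z_W(e)$.

\begin{lemma}
\label{lem:branch}
Every $W$-branch of $e$ is a component of $\Gamma[E[A]]$ for some cell $A$ with $A\subseteq Z_W(e)$ and $A\subsetneq W$.
\end{lemma}

\begin{proof}
Let $f$ be an edge of the branch that touches, say, $Z_W(u,v)$. It crosses no member of $\F(u,v)$, so it lies in a cell $A\subseteq Z_W(u,v)\subseteq W\setminus\{v\}$ of $(u,v)$. Now apply Lemma~\ref{lem:cells}.
\end{proof}

\subsection{The recursion}
\label{sec:recursion}

\begin{definition}
A \emph{subproblem} is a pair $(W,Q)$ of a closed set $W$ and a set $Q\subseteq E[W]$ such that every $W$-branch of an edge of $Q$ is contained in $Q$ or disjoint from $Q$. To \emph{solve} it is to find a packing in $Q$ of weight $\alpha(Q)$.
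\end{definition}

By Lemmas~\ref{lem:cells} and~\ref{lem:branch}, the pair $(K,E)$ and the pairs $(A,E[A])$ for cells $A$ are subproblems.

Fix a subproblem $(W,Q)$ and write $Z$ for $Z_W$. If no tight set is properly contained in $W$, then $Q$ is a packing, because $W$ is closed. Otherwise, fix an inclusion-wise maximal tight proper subset $D$ of $W$, and let $B=W\setminus D$. The \emph{petals} are $D$ and the inclusion-wise maximal tight subsets of $B$. Petals within $B$ may overlap, and $B$ itself is a petal if it is tight.

An edge $e\in Q$ \emph{covers} a petal $P$ if $P\subseteq Z(e)$. It is a \emph{top} edge if it covers some petal that it touches, and a \emph{low} edge otherwise. Let $L\subseteq Q$ be the set of low edges. In the next lemma all edges belong to $Q$, so all witnesses can be chosen within $W$.

\begin{lemma}
\label{lem:petals}
\begin{itemize}
\item[(i)] If a tight set $Y\subseteq W$ splits $B$, then $Y\cap B$ and $D\setminus Y$ are tight.
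\item[(ii)] If $f$ touches a petal $P$ without covering it, then $f$ is low and lies in $P$. If in addition $P\neq D$, then $Z(f)\cap B\subseteq P$.
\item[(iii)] If a low edge $f$ conflicts with an edge $e$ lying in $B$, then $f$ lies in a petal other than $D$, and $e$ touches every petal in which $f$ lies.
\item[(iv)] If a low edge $f$ conflicts with a top edge $e$, then $e$ covers every petal in which $f$ lies.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is trivial if $Y\cap D=\emptyset$. Otherwise, note that $D\subsetneq D\cup Y\subsetneq W$, so $D\cup Y$ is not tight. Hence $D$ and $Y$ overlap and satisfy (D).

(ii) An edge that crosses $P$ covers it, so $f$ lies in $P$. If $P=D$, then $f$ touches no other petal and is low. Let $P\subseteq B$, and let $Y\subseteq W$ be a tight set crossed by $f$. By (i), $T=Y\cap B$ is tight, and $f$ crosses it. Suppose $T\not\subseteq P$. Then $P$ and $T$ overlap, and $P\cup T$ is not tight by the maximality of $P$. So $P\setminus T$ is tight. As $f$ crosses both $T$ and $P\setminus T$, it covers $P$, a contradiction. Hence $Z(f)\cap B\subseteq P$. No other petal is contained in $P$, so $f$ covers no petal within $B$ and is low.

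(iii) Let $Y\subseteq W$ be a witness. It splits $B$. If $f$ touched $D$, it would lie in $D$ by (ii). It would then cross the tight sets $Y$ and $D\setminus Y$, and so cover $D$. Thus $f$ lies in $B$. It touches the tight set $Y\cap B$, and hence it touches, and lies in, some petal within $B$. For every petal $P$ in which $f$ lies, (ii) gives $Y\cap B\subseteq P$. So $e$ touches $P$.

(iv) Let $f$ lie in $P$. If $e$ touches $P$, then it covers $P$ by (ii). Otherwise, a witness $Y\subseteq W$ overlaps $P$. The set $P\setminus Y$ is not tight, as $f$ would then cover $P$. So (U) holds, and $P\cup Y$ is a tight subset of $W$ crossed by $e$.
\end{proof}

By (ii), a top edge covers \emph{every} petal that it touches, and a low edge lies in every petal that it touches. We next show that the low edges form smaller subproblems.

\begin{lemma}
\label{lem:low}
Let $C$ be a component of $\Gamma[L]$ with $|C|\ge2$, and let $f\in C$. Then $f$ lies in a petal. For every such petal $P$, the pair $(P,C)$ is a subproblem and $P\subsetneq W$.
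\end{lemma}

\begin{proof}
Each low edge lies in $D$ or in $B$. By Lemma~\ref{lem:petals}(iii), either all edges of $C$ lie in $D$, or all lie in $B$. In the second case, the same statement shows that conflicting edges of $C$ lie in the same petals, and in at least one. So $f$ lies in a petal, and $C\subseteq E[P]$ for every such petal $P$. Every petal is a proper subset of $W$, and it is closed by Lemma~\ref{lem:basic}(iii).

Let $C'$ be a $P$-branch of an edge $e\in C$, and suppose that $C'$ meets $C$. Since $Z_P(e)\subseteq Z(e)$, it is also a $W$-branch, so $C'\subseteq Q$. Every $g\in C'$ lies in $Z_P(e)\subseteq P$ by Lemma~\ref{lem:branch}, and satisfies $Z(g)\subseteq Z(e)$ by Lemma~\ref{lem:span}. As $e$ does not cover $P$, neither does $g$. So $g$ is low by Lemma~\ref{lem:petals}(ii). Thus $C'$ is a connected subset of $L$, and $C'\subseteq C$.
\end{proof}

It remains to choose the top edges. For $e\in Q$, define
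\[
R(e)=\{f\in Q\mid f\text{ touches }Z(e)\},\qquad I(e)=R(e)\setminus N[e],\qquad L(e)=R(e)\cap L.
\]
By Lemma~\ref{lem:branch} and the definition of a subproblem, $I(e)$ is the union of those $W$-branches of $e$ that are contained in $Q$. Since $W$ is closed, $R(e)$ contains every edge of $Q$ that conflicts with $e$. With Lemma~\ref{lem:span}, we obtain:
\begin{equation}
\label{eq:trans}
\text{if } f\in I(e), \text{ then } R(f)\subseteq R(e), \text{ and in particular } N[f]\cap Q\subseteq R(e).
\end{equation}

Let $\Delta$ be the graph on the top edges in which distinct $e$ and $f$ are adjacent if $f\in R(e)$ or $e\in R(f)$. The top edges that touch a given petal all cover it, so they form a clique of $\Delta$. This applies in particular to the top edges that touch $D$. All other top edges lie in $B$, and we let $\Delta_B$ be the subgraph of $\Delta$ that they induce.

\begin{lemma}
\label{lem:clawfree}
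If $e$ is a top edge lying in $B$ and $f\in R(e)$ is a top edge, then $e\in R(f)$. Moreover, $\Delta_B$ is claw-free.
\end{lemma}

\begin{proof}
The first claim is clear if $f\in N[e]$. Otherwise, write $e=uv$ so that $f$ touches $Y=Z(u,v)$, and suppose $e\notin R(f)$. By Lemma~\ref{lem:span}, $Z(f)\subseteq Y$. So $Y$ contains a petal $P\subseteq Z(f)$. As $Y$ splits $B$, Lemma~\ref{lem:petals}(i) shows that $D\setminus Y\ne\emptyset$ and that $Y\cap B$ is tight. Therefore $P\neq D$, and $P=Y\cap B$ by maximality. But then $u\in P\subseteq Z(f)$, a contradiction.

By the first claim, every neighbor of $e=uv$ in $\Delta_B$ touches $Z(u,v)\cap B$ or $Z(v,u)\cap B$. By Lemma~\ref{lem:petals}(i), each of these two sets is empty or contained in a petal. So the neighborhood of $e$ is covered by two cliques.
\end{proof}

The spans of two edges that are nonadjacent in $\Delta$ may still intersect. The next lemma shows that the edges of $Q$ touching both spans are low and conflict with neither edge.

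\begin{lemma}
\label{lem:overlap}
For every top edge $e$, the set $L(e)$ is a union of components of $\Gamma[L]$. If $e$ and $e'$ are distinct and nonadjacent in $\Delta$, then $I(e)\cap I(e')=L(e)\cap L(e')$.
\end{lemma}

\begin{proof}
Let $f\in L(e)$ conflict with $g\in L$. If $f\in I(e)$, then $g\in R(e)$ by~\eqref{eq:trans}. Otherwise $f$ conflicts with $e$. By Lemma~\ref{lem:low}, $f$ and $g$ lie in a common petal, and $e$ covers it by Lemma~\ref{lem:petals}(iv). Again $g\in R(e)$. This proves the first claim.

The edges $e$ and $e'$ do not both touch $D$, so we may assume that $e'$ lies in $B$. Let $f\in I(e)\cap I(e')$. If $f$ were a top edge, then Lemma~\ref{lem:clawfree} and~\eqref{eq:trans} would give $e'\in R(f)\subseteq R(e)$. So $f$ is low, and $f\in L(e)\cap L(e')$.

Conversely, let $f\in L(e)\cap L(e')$. If $f$ conflicts with exactly one of $e$ and $e'$, then~\eqref{eq:trans} makes them adjacent in $\Delta$. If it conflicts with both, then by Lemma~\ref{lem:petals}(iii) it lies in a petal that $e'$ touches. By Lemma~\ref{lem:petals}(iv), $e$ covers this petal, so again $e'\in R(e)$. Hence $f$ conflicts with neither edge, and $f\in I(e)\cap I(e')$.
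\end{proof}

Choosing a top edge $e$ replaces an optimal packing in $L(e)$ by $e$ and an optimal packing in $I(e)$. Accordingly, we define the \emph{gain} of $e$ as
\[
\gamma(e)=c(e)+\alpha(I(e))-\alpha(L(e)).
\]
For an independent set $M$ of $\Delta$, possibly empty, let
\[
I_M=\bigcup_{e\in M}I(e),\qquad L_M=\bigcup_{e\in M}L(e),\qquad Q_M=M\cup I_M\cup(L\setminus L_M).
\]

\begin{lemma}
\label{lem:combine}
Every packing in $Q$ is contained in $Q_M$ for some independent set $M$ of $\Delta$. For every independent set $M$ of $\Delta$, we have
\[
\alpha(Q_M)=\alpha(L)+\sum_{e\in M}\gamma(e),
\]
and each component of $\Gamma[Q_M]$ is a single edge of $M$, a $W$-branch of an edge of $M$, or a component of $\Gamma[L]$.
\end{lemma}

\begin{proof}
Let $U\subseteq Q$ be a packing. For top edges $e,f\in U$, write $f\preceq e$ if $f\in R(e)$. This relation is reflexive, and it is transitive by~\eqref{eq:trans}. Let $M$ contain one edge from each maximal equivalence class of this preorder. Then $M$ is independent in $\Delta$, and every top edge of $U$ is in $R(e)$ for some $e\in M$. Since $U\cap R(e)\subseteq\{e\}\cup I(e)$ for $e\in M$, we get $U\subseteq Q_M$.

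Now let $M$ be any independent set of $\Delta$. The sets $M$, $I_M$ and $L\setminus L_M$ are pairwise disjoint. We first show that each $e\in M$ is isolated in $\Gamma[Q_M]$. An edge $f\in Q$ that conflicts with $e$ belongs to $R(e)$, so it is neither in $M$ nor in $L\setminus L_M$. It is not in $I(e)$ by definition. Nor is it in $I(e')$ for another $e'\in M$, as~\eqref{eq:trans} would give $e\in R(e')$.

It follows that $Q_M\cap R(e)=\{e\}\cup I(e)$. By~\eqref{eq:trans}, each $I(e)$ with $e\in M$ is therefore a union of components of $\Gamma[Q_M]$. The same then holds for the remaining set $L\setminus L_M$, which is also a union of components of $\Gamma[L]$ by Lemma~\ref{lem:overlap}. This proves the statement on components and gives
\begin{equation}
\label{eq:split}
\alpha(Q_M)=c(M)+\alpha(I_M)+\alpha(L)-\alpha(L_M).
\end{equation}

Write $M=\{e_1,\dots,e_k\}$. By Lemma~\ref{lem:overlap}, we may define
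\[
O_j=I(e_j)\cap\bigcup_{i<j}I(e_i)=L(e_j)\cap\bigcup_{i<j}L(e_i).
\]
The sets $I(e_j)$ are unions of components of $\Gamma[Q_M]$, and the sets $L(e_j)$ are unions of components of $\Gamma[L]$. As $\alpha$ is additive over components,
\[
\alpha(I_M)=\sum_{j=1}^k\bigl(\alpha(I(e_j))-\alpha(O_j)\bigr)
\qquad\text{and}\qquad
\alpha(L_M)=\sum_{j=1}^k\bigl(\alpha(L(e_j))-\alpha(O_j)\bigr).
\]
When we substitute these sums into~\eqref{eq:split}, the terms $\alpha(O_j)$ cancel and the formula follows.
\end{proof}

\subsection{The algorithm}

{\bf Algorithm 1.\ }
We solve the subproblems $(A,E[A])$ for all cells $A$ in order of increasing $|A|$ and store the solutions. Then we solve $(K,E)$. A subproblem $(W,Q)$ is solved as follows.
\begin{enumerate}
\item If $W$ has no tight proper subset, return $Q$. Otherwise, choose $D$ and determine the top and low edges.
\item Find an optimal packing in each component $C$ of $\Gamma[L]$. If $|C|\ge2$, do so by a recursive call on a subproblem $(P,C)$ from Lemma~\ref{lem:low}.
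\item For each $W$-branch of a top edge, obtain an optimal packing by restricting the stored solution of the cell from Lemma~\ref{lem:branch}. Compute the gains $\gamma$.
\item Find an independent set $M$ of $\Delta$ with maximum total gain. To this end, try each choice of at most one top edge that touches $D$. Delete its neighbors and all vertices of negative gain from $\Delta_B$, and apply Theorem~\ref{thm:clawfree} to the rest.
\item Return the union of the optimal packings in the components of $\Gamma[Q_M]$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Recursive calls only shrink $W$, and the cells needed in Step~3 are proper subsets of $W$. Their solutions are therefore available. Steps~2 and~3 determine $\alpha(L(e))$ and $\alpha(I(e))$ as sums over components. Step~4 is correct because the top edges touching $D$ form a clique and $\Delta_B$ is claw-free. By Lemma~\ref{lem:combine}, all packings needed in Step~5 are known, and their union has weight $\alpha(Q)$.

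There are at most $2|E||K|+1$ initial calls. Each has a recursion tree of depth at most $|K|$. The recursive calls at any one depth have disjoint nonempty edge sets. So each tree has at most $|K||E|+1$ nodes.

It remains to implement the steps with the oracle. Whether two edges conflict is decided by four queries. A vertex $x$ belongs to $Z_W(u,v)$ if and only if the query $(\{u,x\},(K\setminus W)\cup\{v\})$ succeeds. Two vertices $x,y\in Z_K(u,v)$ are in the same cell if and only if the queries $(\{u,x\},\{v,y\})$ and $(\{u,y\},\{v,x\})$ both fail. A maximal tight subset of $B$ containing a given vertex is found greedily, by repeatedly asking for a tight subset of $B$ that contains the current set and one more vertex. The set $D$ is found in the same way, where in each round we also try each vertex of $W$ as an excluded vertex. We never list all petals: by Lemma~\ref{lem:petals}(ii), any one petal touched by an edge decides whether it is a top edge, and an edge that touches no petal is low. Hence the running time is polynomial.
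\end{proof}

\section{Hardness for $q\ge3$}
\label{sec:hardness}

In this section we prove Theorems~\ref{thm:global-hard} and~\ref{thm:st-hard}. All terminal pairs have the same requirement $p$.

\subsection{$(p,q)$-Global-Connectivity Preservation}

We reduce from Vertex Cover in simple cubic graphs, which is $\APX$-hard~\cite{AK00}. Let $J$ be such a graph with $n$ vertices and $m=3n/2$ edges. Its minimum vertex cover has size $\tau\ge n/2$.

For each vertex $x$ of $J$, create a path $x_0x_1\cdots x_5$ and a further vertex $h_x$. Assign the three \emph{ports} $x_0$, $x_5$ and $h_x$ bijectively to the three edges of $J$ at $x$. For each edge $a=xy$ of $J$, create a vertex $z_a$ and join it by two \emph{connectors} to the ports of $x$ and $y$ assigned to $a$. Path edges and connectors are called \emph{main} edges.

Add a root $r$, and let $V_0$ be the set of all vertices $x_0$, $x_5$ and $z_a$. Let $\mathcal T$ be the spanning tree that joins $x_1,\dots,x_4$ to $h_x$ for each $x$, and joins all vertices $h_x$ and all vertices of $V_0$ to $r$. The graph $G_0$ consists of the main edges and of all edges of $\mathcal T$ except the edges $h_xr$.

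Let $S_x=\{h_x,x_1,x_2,x_3,x_4\}$. We call the sets $S_x$, $\{x_0\},\dots,\{x_5\}$ and $\{z_a\}$, and also their cuts, \emph{basic}. These are exactly the sets cut off from $r$ by deleting one edge of $\mathcal T$. Each of them is crossed by exactly three edges of $G_0$.

\begin{lemma}
\label{lem:smallcuts}
Every nonempty vertex set that avoids $r$ and is not basic is crossed by at least four edges of $G_0$.
\end{lemma}

\begin{proof}
Let $S$ be nonempty with $r\notin S$ and $|\delta(S)|\le3$. We show that $S$ is basic.

Suppose first that $S$ splits some $S_x$. Each graph $G_0[S_y]$ is $2$-edge-connected, and so is $G_0-S_x$. Indeed, after we contract the sets $S_y$ with $y\ne x$, the graph $G_0-S_x$ is connected and each of its edges lies on a cycle of length three or four through $r$. As $|\delta(S)|\le 3$, the set $S$ cannot also split the complement of $S_x$. Hence $S\subsetneq S_x$. Let $j$ be the number of path vertices in $S$. If $j\ge1$, at least two path edges cross $S$. If $h_x\in S$, then $j\le3$, and the connector at $h_x$ and $4-j$ further edges at $h_x$ cross $S$, which gives $|\delta(S)|\ge4$. So $h_x\notin S$ and $|\delta(S)|\ge j+2$. Thus $j=1$ and $S$ is basic.

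Now suppose that $S$ splits no $S_x$. Let $v\in V_0$ be adjacent to some $S_x\subseteq S$. Then $v$ contributes its own edge to $\delta(S)$: the edge $vr$ if $v\in S$, and its edge to $S_x$ otherwise. Two sets $S_x$ and $S_y$ have at least five such neighbors in total, so $S$ contains at most one of these sets. Deleting $r$ and contracting all sets $S_x$ turns $G_0$ into a subdivision of $J$. If $S_x\subseteq S$, each of the three subdivided edges at $x$ contributes to $\delta(S)$. Any further vertex of $S$ would add its edge to $r$, so $S=S_x$. Otherwise $S\subseteq V_0$. Then $\delta(S)$ contains $|S|$ edges at $r$ and at least two edges of the subdivision, so $|S|=1$.
\end{proof}

\begin{lemma}
\label{lem:vc}
Some set of $2n+m+\tau$ main edges meets every basic cut. Conversely, from any set $F$ of main edges that meets every basic cut, we can compute a vertex cover of $J$ of size at most $|F|-2n-m$ in polynomial time.
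\end{lemma}

\begin{proof}
Let $C$ be a minimum vertex cover. Take $x_0x_1$, $x_2x_3$ and $x_4x_5$ for $x\in C$, and take $x_1x_2$ and $x_3x_4$ for $x\notin C$. For each edge of $J$ take one connector, namely the one at the end outside $C$ if there is such an end. These $2n+m+\tau$ edges meet every basic cut.

Given $F$, let $C$ be the set of vertices $x$ whose path has at least three edges in $F$. For $x\notin C$, the cuts of $\{x_1\},\dots,\{x_4\}$ force the path edges in $F$ to be exactly $x_1x_2$ and $x_3x_4$. The cuts of $\{x_0\}$, $\{x_5\}$ and $S_x$ then force all three connectors at the ports of $x$ into $F$. So $F$ contains both connectors of each of the $m'$ edges of $J$ not covered by $C$. Because of the cuts of the sets $\{z_a\}$, it contains at least one connector of every other edge. Hence $|F|\ge2n+|C|+m+m'$. Adding one end of each uncovered edge to $C$ gives the vertex cover.
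\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global-hard}]
Give all edges of $G_0$ cost $1$. Obtain $G_1$ by adding, for each edge of $\mathcal T$, $q-3$ copies of cost $1$ and $p-1$ copies of cost $0$. Every basic cut of $G_1$ has $p+q-1$ edges, of which $p-1$ have cost $0$. By Lemma~\ref{lem:smallcuts}, every other cut has at least $4+(p+q-4)=p+q$ edges. So the critical cuts are exactly the basic ones.

It follows that a set $F$ of unit-cost edges, together with all zero-cost edges, is feasible if and only if $F$ meets every basic cut. An edge that is not a main edge is a copy of an edge of $\mathcal T$, and so it belongs to only one basic cut. It can be replaced by a main edge of that cut. Thus Lemma~\ref{lem:vc} applies.

For $p\ge2$, we still have to remove the zero costs. Replace each zero-cost edge $uv$ by a new vertex $w$ with one edge to $u$ and $p-1$ edges to $v$, all of cost $1$. Call the resulting graph $G_2$. Since $w$ has degree $p$, every feasible solution protects all new edges. We claim that $F$ is feasible in $G_1$ together with the zero-cost edges if and only if it is feasible in $G_2$ together with the new edges.

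Call a cut \emph{violated} if it has at most $p+q-1$ edges and at most $p-1$ protected edges. A violated cut of $G_1$ extends to one of $G_2$ by placing each $w$ on the side of its vertex $v$. Conversely, a violated cut of $G_2$ splits the vertex set of $G_1$, since otherwise it would contain all $p$ edges at some $w$. Moving each $w$ to the side of $v$ increases neither the size of the cut nor its number of protected edges. This gives a violated cut of $G_1$ and proves the claim.

The tree $\mathcal T$ has $7n+m$ edges. So the unit-cost instance has optimum $\tau+b$, where $b=2n+m+p(p-1)(7n+m)$, and a solution of cost $b+k$ yields a vertex cover of size at most $k$. For fixed $p$ we have $b=\mathcal O(\tau)$, so this is an L-reduction.
\end{proof}

\subsection{$(p,q)$-$s$-$t$-Connectivity Preservation}

\begin{proof}[Proof of Theorem~\ref{thm:st-hard}]
Let $k=q-1$. Consider a $k$-uniform hypergraph without repeated hyperedges and with vertex weights $\omega$. Our graph contains $s$, $t$, the vertices of the hypergraph, and a vertex $z_a$ for each hyperedge $a$.

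Join each hypergraph vertex $x$ to $s$ by $\deg(x)+1$ edges and to $t$ by two edges. One of the edges to $t$ is called $g_x$ and has cost $\omega(x)$. Join each $z_a$ to every $x\in a$ by one edge and to $t$ by $k$ edges. One of the edges to $t$ is called $g_a$ and has cost $\min_{x\in a}\omega(x)$. All unnamed edges have cost $0$, and we may assume that they are protected. Let $p=\sum_x(\deg(x)+1)$.

Consider the $s$-$t$-cut given by $S=\{s\}\cup A\cup\{z_a\mid a\in M\}$, where $A$ is a set of hypergraph vertices and $M$ is a set of hyperedges. Let $b=\sum_{a\in M}|a\setminus A|$ and $\deg(A)=\sum_{x\in A}\deg(x)$. The cut contains $p-\deg(A)-|A|$ edges at $s$ and $2|A|+k|M|$ edges at $t$. It also contains $\deg(A)-k|M|+2b$ edges of the form $xz_a$. Hence
\[
\sigma(S)=|A|+2b.
\]
The cut contains exactly $|A|+|M|$ named edges.

The condition of Proposition~\ref{prop:cuts} therefore holds automatically if $M=\emptyset$ or $\sigma(S)\ge q$. In the remaining case, any $a\in M$ satisfies
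\[
k\ \ge\ \sigma(S)\ \ge\ |A|+2|a\setminus A|\ =\ |A\cup a|+|a\setminus A|.
\]
This forces $A=a$ and $b=0$, and thus $M=\{a\}$. Such a cut has slack $q-1$ and contains $q$ named edges. Its condition says that $g_a$ or some $g_x$ with $x\in a$ is protected.

A protected edge $g_a$ can be replaced by $g_x$ for a lightest $x\in a$ at no extra cost. After this replacement, the feasible solutions correspond exactly to the vertex covers, with cost equal to weight.
\end{proof}

\begin{remark}
\label{rem:st-fixed}
Theorem~\ref{thm:st-hard} needs $p$ to be unbounded. For fixed $p$ and $q$, one can solve $(p,q)$-stCP in polynomial time by treewidth reduction, which Fluschnik et al.~\cite{FKNS19} used for a problem equivalent to the case $p=1$. It suffices to constrain the inclusion-wise minimal $s$-$t$-cuts with at most $k=p+q-1$ edges. These are the minimal $s$-$t$-separators of size at most $k$ in the line graph of $G$, extended by vertices $s$ and $t$ adjacent to their incident edges. For fixed $k$, one can compute in polynomial time a graph of bounded treewidth that has exactly the same minimal $s$-$t$-separators of size at most $k$~\cite{MOR13}. The condition that each of them contains $p$ elements of $X$ is expressible in monadic second-order logic. On graphs of bounded treewidth, a cheapest set satisfying such a condition can be found in polynomial time~\cite{ALS91}.
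\end{remark}

\section{Conclusion}

Unless $\clP=\NP$, the number of failures alone decides whether Steiner- and Global-Connectivity Preservation can be solved in polynomial time, and the threshold lies between two and three. Two quantitative questions remain. We have not tried to optimize the running time of Algorithm~1, and a much faster algorithm may exist. Further, for constant $q\ge3$ and unbounded $p$, the best approximation ratio for $(p,q)$-SCP lies between $q-1$ and $q$ under the Unique Games Conjecture. Theorem~\ref{thm:main} attains the ratio $q-1$ for $q=2$, and we do not know whether this is possible for larger~$q$.

\end{document}
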